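\documentclass[10pt]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
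\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{Path groups of local Lie groups, \'etale Lie 2-groups and
Lie's Third Theorem for integrable Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite-dimensional Lie algebra need not belong to a Lie group, even if
it belongs to a local one. Wockel and Wockel--Zhu repaired this by passing to
\'etale Lie 2-groups. They assume local exponentiality, a completeness
condition and, if the 2-group is to be globally smooth, that the centre is
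complemented.

We remove all three assumptions. Every local Lie group modelled on a locally
convex space is the germ of a globally smooth \'etale Lie 2-group, which comes
from a crossed module of Lie groups. This 2-group is universal, and it yields
an equivalence between local Lie groups and 2-connected \'etale Lie 2-groups.

As a consequence, a locally convex Lie algebra is the Lie algebra of an
\'etale Lie 2-group if and only if it is the Lie algebra of a local Lie group.

\medskip\noindent\textbf{MSC:} 22E65, 22E05, 58H05

\medskip\noindent\textbf{Keywords:} local Lie group; \'etale Lie 2-group;
path group; crossed module; Lie's Third Theorem
\end{abstract}

\section*{Introduction}

This paper determines which locally convex Lie algebras integrate to \'etale
Lie 2-groups. In finite dimensions one gets from a Lie algebra to a local Lie
group by the work of Lie, and from there to a global one by the work of
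Cartan. In infinite dimensions both steps may fail. A Lie algebra for which
the first one works is called \emph{integrable} \cite{Nee06}. Locally
exponential Lie algebras, and thus Banach--Lie algebras, are integrable, and so
is the Lie algebra of vector fields on a compact manifold. The second step
already fails for Banach--Lie algebras, as van Est and Korthagen \cite{EK64}
and Douady and Lazard \cite{DL66} have shown.

Wockel \cite[Thm.~6.5]{Woc11} proved that a Mackey-complete locally
exponential Lie algebra is nevertheless the Lie algebra of an \'etale 2-group.
His 2-groups carry a smooth structure only near the identity, and we call them
\emph{locally smooth}. Wockel and Zhu \cite{WZ16} obtained a globally smooth
one, i.e., a group object in \'etale smooth stacks, for locally exponential
Lie algebras whose centre is Mackey-complete and complemented. We reserve the
name \emph{\'etale Lie 2-group} for these global objects. Both papers
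integrate a cocycle on the quotient by the centre along triangles in the
adjoint group. This explains their hypotheses: local exponentiality provides
the adjoint group, completeness provides the integrals, and the complement
provides a cocycle with values in the centre. There are also integration
results in terms of singular groups, by Plaisant \cite{Pla80} and by
Belti\c{t}\u{a} and Pelletier \cite{BP23} in the Banach case, and by Miyamoto
\cite{Miy25} for split central extensions with diffeologically discrete
periods.

We shall use neither the centre nor any integral, and work with the local
group alone. In the first section we show that the continuous pointed paths in
\emph{any} local Lie group form an enlargeable local Lie group. Paths and
loops then give a crossed module of Lie groups. Having recalled \'etale Lie
2-groups in the second section, we deduce in the third the following

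\begin{nntheorem}
Each local Lie group $U$ is the germ of an \'etale Lie 2-group $\cG(U)$, which
is the quotient stack of a crossed module of Lie groups.
\end{nntheorem}

The fourth section shows that $\cG(U)$ plays the part that the simply
connected group plays in finite dimensions.

\begin{nntheorem}
Each morphism from $U$ to the germ of an \'etale Lie 2-group $\cH$ extends to
a morphism $\cG(U)\to\cH$, uniquely up to a unique 2-morphism. Passing to the
germ is an equivalence from the 2-category of 2-connected \'etale Lie 2-groups
to the category of local Lie groups.
\end{nntheorem}

On the way we see that each connected \'etale Lie 2-group comes from a crossed
module of Lie groups. In section five we extract from $\cG(U)$ a locally
smooth 2-group in the exact sense of \cite{Woc11}. We also show that there is
no general way back from locally to globally smooth 2-groups, which answers
the problem in \cite[Rem.~7.5]{Woc11} in the negative if the local
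multiplication is to be preserved. Section six contains our version of Lie's
Third Theorem:

\begin{nntheorem}
A locally convex Lie algebra is the Lie algebra of an \'etale Lie 2-group if
and only if it is integrable. The same holds for locally smooth \'etale
2-groups.
\end{nntheorem}

This contains the versions of Lie's Third Theorem in \cite{Woc11} and
\cite{WZ16}, and its hypothesis cannot be weakened. It goes beyond \cite{WZ16}
already for Banach--Lie algebras, whose centre need not be complemented. It
also covers obstructions that the centre does not see: Example
\ref{ex:centreless} is an integrable Fr\'echet--Lie algebra with trivial
centre that belongs to no Lie group with an exponential function.

The use of paths for integration goes back to \'Swierczkowski \cite{Swi71},
and in finite dimensions the passage from local groupoids to stacky ones is
due to Zhu \cite{Zhu07}. Remarks \ref{rem:paths} and \ref{rem:zhu} say what we
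owe to these and related works. We close with some prospects and an appendix
listing the standard facts on group stacks that we use.

\section*{Conventions}

Manifolds are Hausdorff and modelled on locally convex spaces, with smooth
maps as in \cite[App.~A]{Woc11}. No completeness or countability is assumed.
We set $I=[0,1]$.

A \emph{local Lie group} $U$ is a group object in the category of germs of
pointed manifolds, so morphisms are germs of smooth local homomorphisms. Its
Lie algebra is $L(U)$. A locally convex Lie algebra is \emph{integrable} if it
is isomorphic to some $L(U)$, and $U$ is \emph{enlargeable} if it is
isomorphic to the germ $G_e$ of a Lie group $G$. By means of a chart we
represent $U$ on an open zero neighbourhood in $\fg=L(U)$, with $e=0$. An
identity neighbourhood is \emph{small} if it is open and symmetric and if the
products of at most six of its elements exist and obey the group laws. The
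small neighbourhoods form a basis at $e$.

A map $f$ from an identity neighbourhood $B$ to a group is
\emph{multiplicative} if $f(xy)=f(x)f(y)$ whenever $x,y,xy\in B$. If $B$ is
open and connected, then multiplicative maps $f,f'$ that agree near $e$ are
equal, since $x\mapsto f(x)f'(x)^{-1}$ is locally constant. We use two
classical principles.
\begin{itemize}
\item[(E)] A local Lie group is enlargeable if some identity neighbourhood
admits an injective multiplicative map to an abstract group. This is
\cite[Thm.~4.1]{Woc11}, applied to the subgroup generated by the image of a
sufficiently small neighbourhood.
\item[(M)] If $G$ is a 1-connected Lie group, then each multiplicative map
from a connected, symmetric and open identity neighbourhood to an abstract
group extends uniquely to a homomorphism on $G$ \cite[Cor.~A2.26]{HM98}.
\end{itemize}

\section{Enlarging path groups}

This section contains the construction on which everything else rests. We fix
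a local Lie group $U$ with Lie algebra $\fg$.

\begin{definition}
For an open identity neighbourhood $W$ of $U$ we set
\[
 PW=\{a\in C(I,W): a(0)=e\},\qquad \Omega W=\{a\in PW: a(1)=e\}.
\]
These are open subsets of closed subspaces of $C(I,\fg)$, which carries the
topology of uniform convergence. Composition with a smooth map is smooth on
such spaces \cite[Sect.~3]{Glo02}. Thus the pointwise operations define local
Lie groups $PU$ and $\Omega U$, and $\ev_1\colon PU\to U$, $a\mapsto a(1)$ is a
morphism with kernel $\Omega U$.
\end{definition}

\begin{proposition}\label{prop:paths}
The local Lie groups $PU$ and $\Omega U$ are enlargeable.
\end{proposition}

\begin{proof}
Let $W$ be small. Let $Z$ be the set of germs, along the diagonal of
$I\times I$, of continuous $U$-valued maps $c$ with $c(t,t)=e$ for all $t$.
For $a\in PW$ and $c\in Z$ we set
\begin{equation}\label{eqn:gauge}
 (T_ac)(r,t)=a(r)\,c(r,t)\,a(t)^{-1}.
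\end{equation}
Near the diagonal $c$ takes values in $W$, so the right hand side is defined
and continuous there. On the diagonal it equals $e$. Hence $T_a$ maps $Z$ to
$Z$. We have $T_e=\id$, and $T_aT_b=T_{ab}$ if $a,b,ab\in PW$, since this
identity involves only five factors from $W$. In particular, $T_{a^{-1}}$ is
inverse to $T_a$, and $T$ is a multiplicative map from $PW$ to the group of
permutations of $Z$.

Suppose that $T_a=T_b$. Applying both to the constant germ gives
$a(r)a(t)^{-1}=b(r)b(t)^{-1}$, i.e., $b(r)^{-1}a(r)=b(t)^{-1}a(t)$, for
$(r,t)$ near the diagonal. So $b^{-1}a$ is locally constant. Its value at $0$
is $e$, whence $a=b$. Now (E) applies to $T$ and to its restriction to
$\Omega W$.
\end{proof}

From now on $P$ and $N$ denote the 1-connected Lie groups with $P_e=PU$ and
$N_e=\Omega U$. We identify paths and loops close to $e$ with elements of $P$
and $N$. By (M) the inclusion of loops into paths extends to a smooth
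homomorphism $\partial\colon N\to P$.

\begin{lemma}\label{lem:crossed}
Pointwise conjugation extends to a smooth action $(p,n)\mapsto p.n$ of $P$ on
$N$ by automorphisms, and $\partial\colon N\to P$ is a crossed module, i.e.,
\begin{equation}\label{eqn:crossed}
 \partial(p.n)=p\,\partial(n)\,p^{-1},\qquad \partial(m).n=mnm^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For sufficiently small connected identity neighbourhoods $A\se P$ and
$B\se N$, pointwise conjugation is a smooth map $A\times B\to N$ that is
multiplicative in the second argument. By (M), conjugation with $a\in A$
extends to an endomorphism $c_a$ of $N$, which is smooth because it is smooth
on $B$. If $a,b,ab\in A$, then $c_ac_b$ and $c_{ab}$ agree near $e$ and hence
everywhere. Thus $a\mapsto c_a$ is a multiplicative map to the group of Lie
group automorphisms of $N$, and (M) extends it to $P$.

The $n\in N$ for which $a\mapsto a.n$ is smooth on $A$ form a subgroup that
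contains $B$, so they exhaust $N$. For fixed $(p,n)$, the element
$(pa).(nm)=p.\big((a.n)(a.m)\big)$ therefore depends smoothly on
$(a,m)\in A\times B$. This shows that the action is smooth.

Both sides of each equation in \eqref{eqn:crossed} are homomorphisms in $n$.
For $p$ and $m$ close to $e$ they agree for $n$ near $e$, hence for all $n$.
The $p$, respectively $m$, for which they agree for all $n$ form a subgroup.
Since $P$ and $N$ are connected, \eqref{eqn:crossed} follows.
\end{proof}

\begin{lemma}\label{lem:contractible}
The group $P$ is contractible.
\end{lemma}

\begin{proof}
Let $W$ be sufficiently small and set $(R_ra)(t)=a(rt)$. The map
$I\times PW\to PW$, $(r,a)\mapsto R_ra$ is continuous, with $R_0\equiv e$ and
$R_1=\id$. In particular, $PW$ is connected. Each $R_r$ is multiplicative, so
it extends to an endomorphism of $P$, and still $R_0\equiv e$ and $R_1=\id$.
Each $p\in P$ is a finite product of elements of $PW$, so $r\mapsto R_r(p)$ is
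continuous. Now $R_r(pa)=R_r(p)R_r(a)$ shows that $R$ is continuous on
$I\times p\,PW$.
\end{proof}

\begin{remark}\label{rem:paths}
That path algebras are enlargeable is due to \'Swierczkowski \cite{Swi71} in
the Banach case, and it is known for locally exponential Lie algebras
\cite[Sect.~VI.1]{Nee06}. Dividing paths by loops is the method of
\cite[Sect.~1.14]{DK00}, \cite{Pla80} and \cite{BP23}, and for Lie groups the
crossed module of loops and paths appears in \cite{BCSS07}. Formula
\eqref{eqn:gauge} is a finite difference version of the familiar action of
gauge transformations on connections over $I$. Its advantage is that it needs
nothing but the local multiplication.
\end{remark}

\section{\'Etale Lie 2-groups}

We now recall the integrating objects and their germs (cf.\
\cite[Sect.~4.1]{WZ16} and \cite{TZ06}).

\begin{definition}
A stack on the site of manifolds is \emph{\'etale} if it is equivalent to the
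stack of principal bundles of a Lie groupoid $Y_1\rightrightarrows Y_0$ whose
source and target maps $\mathbf{s},\mathbf{t}$ are local diffeomorphisms. An
\emph{\'etale Lie 2-group} is a group stack $\cH$ whose underlying stack is
\'etale. Morphisms and 2-morphisms are those of group stacks. We call $\cH$
\emph{connected} if the orbit space $|\cH|=Y_0/Y_1$ is connected.
\end{definition}

Let $\cY$ be an \'etale stack, presented by $Y_1\rightrightarrows Y_0$. We
call the objects of $\cY(M)$ \emph{smooth maps} $M\to\cY$. Locally on $M$ they
are given by smooth maps to $Y_0$, and their isomorphisms by smooth maps to
$Y_1$. Topological principal bundles define \emph{continuous maps} from
topological spaces to $\cY$ in the same way. Since $\mathbf{s}$ is a local
diffeomorphism, a continuous isomorphism between smooth maps is smooth. Thus
smoothness is a local \emph{property} of a continuous map from a manifold to
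$\cY$.

Fix $y_0\in Y_0$. A \emph{pointed map} $(M,m)\to\cY$ is a smooth map together
with an isomorphism from its value at $m$ to $y_0$. An isomorphism of such
maps is \emph{pointed} if it respects these isomorphisms.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item The set of points at which two isomorphisms between the same two
continuous maps $M\to\cY$ agree is open and closed.
\item Each germ of a pointed map $(M,m)\to\cY$ is pointed isomorphic to
exactly one germ of a smooth map $(M,m)\to(Y_0,y_0)$, and the germ of the
isomorphism is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Locally we have two continuous maps to $Y_1$ with the same composite with
$\mathbf{s}$. They agree on an open set because $\mathbf{s}$ is locally
injective, and on a closed set because $Y_1$ is Hausdorff.

ii) Represent the germ by a map $f$ to $Y_0$ and an arrow
$h\colon f(m)\to y_0$. If $b$ is a local section of $\mathbf{s}$ through $h$,
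then $b\circ f$ is a pointed isomorphism from $f$ to
$\mathbf{t}\circ b\circ f$, and the latter sends $m$ to $y_0$. A pointed
isomorphism between two maps $(M,m)\to(Y_0,y_0)$ is a map to $Y_1$ that sends
$m$ to an identity. The identities are open in $Y_1$, so it takes values in
them near $m$.
\end{proof}

By ii) and the Yoneda Lemma, an equivalence of \'etale stacks is locally given
by diffeomorphisms between open subsets of the object manifolds.

\begin{definition}\label{def:germ}
Let $\cH$ be an \'etale Lie 2-group, and choose $y_0$ together with an
isomorphism to the unit $\one$. The germs of pointed maps $(M,m)\to\cH$ form a
2-group, the kernel of the evaluation at $m$. Their isomorphism classes form a
group, naturally in $(M,m)$, and by Lemma \ref{lem:rigid} this functor is
represented by the germ $(Y_0,y_0)$. So this germ is a local Lie group, the
\emph{germ} $\cH_e$ of $\cH$. The \emph{Lie algebra} of $\cH$ is
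$\cL(\cH)=L(\cH_e)$.
\end{definition}

Thus the product $xy$ of $\cH_e$ is characterised by the existence of a
pointed isomorphism $x\otimes y\to xy$ near $(y_0,y_0)$. A morphism
$F\colon\cH\to\cH'$ induces a morphism $F_e\colon\cH_e\to\cH'_e$, which is
functorial and depends only on the isomorphism class of $F$. For Lie groups we
recover the usual germ.

\section{Integrating local Lie groups}

The action groupoid of the crossed module from Lemma \ref{lem:crossed} is far
from being \'etale. Its stack is \'etale nevertheless, because straight lines
in the chart give a transversal to the orbits. More precisely,
$\sigma(x)(t)=tx$ defines a smooth section $\sigma\colon U\to PU$ of $\ev_1$
with $\sigma(e)=e$.

\begin{theorem}\label{thm:existence}
For each local Lie group $U$, the group stack $\cG(U):=[P/N]$ is an \'etale
Lie 2-group with germ $U$. The quotient morphism $q\colon P\to\cG(U)$ has the
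germ $q_e=\ev_1$.
\end{theorem}

\begin{proof}
The germ $\Omega U\times U\to PU$, $(n,x)\mapsto n\sigma(x)$ has the smooth
inverse
\begin{equation}\label{eqn:splitting}
 a\mapsto\big(a\,\sigma(a(1))^{-1},\,a(1)\big).
\end{equation}
Hence there are open identity neighbourhoods $B\se N$ and $V\se U$ such that
$(n,x)\mapsto\partial(n)\sigma(x)$ maps $B\times V$ diffeomorphically onto an
open subset of $P$. By equivariance under $N$, this map is a local
diffeomorphism on all of $N\times V$. Let $P^\delta$ be $P$ with the discrete
topology, set $X_0=V\times P^\delta$ and define $\rho\colon X_0\to P$ by
$\rho(x,p)=\sigma(x)p$. Then
\[
 \Psi\colon N\times X_0\to P,\qquad (n,\xi)\mapsto\partial(n)\rho(\xi)
\]
is a surjective local diffeomorphism. Consequently,
\[
 X_1=\{(n,\xi,\eta)\in N\times X_0\times X_0:\partial(n)\rho(\xi)=\rho(\eta)\}
\]
is a manifold, namely the fibre product of $\Psi$ and $\rho$. It is Hausdorff,
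a map into it is smooth if and only if its three components are, and
$\mathbf{t}(n,\xi,\eta)=\eta$ is a local diffeomorphism. With
$\mathbf{s}(n,\xi,\eta)=\xi$ and the composition given by the product of $N$
we obtain a groupoid $X$ with smooth structure maps. Its inversion is a smooth
involution that exchanges $\mathbf{s}$ and $\mathbf{t}$, so $X$ is an \'etale
Lie groupoid.

The functor from $X$ to the action groupoid of $N$ on $P$ that is induced by
$\rho$ is fully faithful by the definition of $X_1$. It is locally essentially
surjective since $\Psi$ has local sections. Thus $X$ presents $[P/N]$.

We take $(e,e)\in X_0$ as base point and identify $V\times\{e\}$ with $V$. The
first component of \eqref{eqn:splitting} is a pointed isomorphism from
$q\circ\sigma\circ\ev_1$ to $q$ near $e$, which means that $q_e=\ev_1$. So
$\ev_1$ is a homomorphism both for the product of $\cG(U)_e$ and for that of
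$U$. Both products are therefore given by
$(x,y)\mapsto\ev_1(\sigma(x)\sigma(y))$.
\end{proof}

The crossed module also records the classical obstruction, with
$\sigma^{-1}(\partial N)$ in the place of the period group.

\begin{corollary}
The local Lie group $U$ is enlargeable if and only if $e$ is isolated in
$\Pi=\{x\in V:\sigma(x)\in\partial N\}$.
\end{corollary}

\begin{proof}
The map $x\mapsto\sigma(x)\partial N$ to the group $P/\partial N$ is
multiplicative near $e$, because $\sigma(x)\sigma(y)\sigma(xy)^{-1}$ is a
loop. If $e$ is isolated in $\Pi$, then it is injective near $e$ and (E)
applies. Conversely, if $U=G_e$, then $\ev_1$ extends to a homomorphism
$P\to G$. It is trivial on $\partial N$ and sends $\sigma(x)$ to $x$ for $x$
near $e$.
\end{proof}

\section{Universality}

We now show that $\cG(U)$ is the universal \'etale Lie 2-group with germ $U$.
One might expect to need a two-dimensional analogue of (M). However, the
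pointed paths in an \'etale Lie 2-group form an ordinary sheaf of groups, so
the following variant suffices. For a section $f$ of a sheaf, expressions like
$f(xy)$ denote pull-backs.

\begin{lemma}\label{lem:monodromy}
Let $G$ be a 1-connected Lie group and $\cS$ a sheaf of groups on the site of
manifolds. Let $f$ be a section of $\cS$ over an identity neighbourhood of $G$
with $f(xy)=f(x)f(y)$ over a neighbourhood of $(e,e)$. Then there is a unique
homomorphism of sheaves $G\to\cS$ that agrees with $f$ near $e$.
\end{lemma}

\begin{proof}
Let the identity hold over $B\times B$, where $B$ is connected, symmetric and
open. By (M) the values of $f$ at the points of $B$ extend to a homomorphism
$h\colon G\to\cS(*)$, whose values we regard as constant sections. Let $C$ be
a symmetric open identity neighbourhood with $CC\se B$. If $gC$ meets $kC$,
then $g^{-1}k\in B$, and $f(g^{-1}x)=h(g^{-1}k)f(k^{-1}x)$ over the
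intersection. So the sections $h(g)f(g^{-1}x)\in\cS(gC)$ glue to some
$F\in\cS(G)$.

The $k\in G$ for which $f(k^{-1}xk)=h(k)^{-1}f(x)h(k)$ holds near $x=e$ form a
submonoid that contains $C$, so they exhaust $G$. For fixed $g,k$ we thus have
\[
 F(gx\,ky)=h(gk)f(k^{-1}xk\,y)=h(g)f(x)h(k)f(y)=F(gx)F(ky)
\]
near $(x,y)=(e,e)$. Hence $F$ is a homomorphism. Two homomorphisms that agree
near $e$ agree at all points, since $G$ is connected, and then near all points
by translation.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $\cH$ be an \'etale Lie 2-group and $\varphi\colon U\to\cH_e$ a morphism
of local Lie groups. Then there is a morphism $F\colon\cG(U)\to\cH$ with
$F_e=\varphi$. Between any two such morphisms there is exactly one 2-morphism.
\end{theorem}

\begin{proof}
For a manifold $M$ consider the pairs $(\Gamma,\tau)$, where
$\Gamma\colon M\times I\to\cH$ is continuous, its restriction to
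$M\times\{1\}$ is smooth, and $\tau\colon\one\to\Gamma|_{M\times\{0\}}$ is an
isomorphism. With the pointwise product they form a group stack. An
automorphism of $(\Gamma,\tau)$ is the identity on $M\times\{0\}$, hence
everywhere by Lemma \ref{lem:rigid} i). So this group stack is equivalent to a
sheaf of groups $\cP$. Restriction to $M\times\{1\}$ is a morphism
$\ev\colon\cP\to\cH$. Its kernel $\cK$ consists of the pairs that are in
addition trivialised over $M\times\{1\}$. By Remark \ref{rem:kernels} we have
a crossed module $\partial\colon\cK\to\cP$, and $\ev$ factors through a
morphism $[\cP/\cK]\to\cH$.

We regard $\varphi$ as a pointed map from an identity neighbourhood $W$ to
$\cH$. That it is a morphism means that there is a pointed isomorphism
$\mu\colon\varphi(x)\otimes\varphi(y)\to\varphi(xy)$ near $(e,e)$. The
continuous map $(a,t)\mapsto\varphi(a(t))$ defines sections $f\in\cP(PW)$ and
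$k\in\cK(\Omega W)$, where the trivialisations come from the pointing of
$\varphi$. The pull-back of $\mu$ along $(a,b,t)\mapsto(a(t),b(t))$ respects
these trivialisations, because $\mu$ is pointed. It shows that $f$ and $k$
satisfy the hypothesis of Lemma \ref{lem:monodromy}. They thus extend to
homomorphisms $f\colon P\to\cP$ and $k\colon N\to\cK$, and
$\partial\circ k=f\circ\partial$ by the uniqueness part of that lemma.

It follows that the sections $k(p.n)$ and $f(p).k(n)$ of $\cK$ over
$P\times N$ have the same image $\gamma$ in $\cP$. So they are two
isomorphisms $\one\to\ev(\gamma)$. They agree at $(e,e)$, hence everywhere by
Lemma \ref{lem:rigid} i). Thus $(k,f)$ is a morphism of crossed modules, and
we obtain
\[
 F\colon[P/N]\to[\cP/\cK]\to\cH\quad\text{with}\quad F\circ q\cong\ev\circ f.
\]
On germs this reads $F_e\circ\ev_1=\varphi\circ\ev_1$. Composing with $\sigma$
gives $F_e=\varphi$.

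Now let $F,F'$ be any two morphisms with germ $\varphi$. The pairs $(p,u)$ of
a smooth map $p\colon M\to P$ and an isomorphism $u\colon Fq(p)\to F'q(p)$
form a sheaf of groups $\cE$, the 2-fibre product of $(Fq,F'q)$ with the
diagonal of $\cH$. A 2-morphism $Fq\Rightarrow F'q$ is the same as a
homomorphic section of $\cE\to P$. Since $Fq$ and $F'q$ have the same germ,
they are pointed isomorphic near $e$. This gives a local section $u$ of
$\cE\to P$ whose value at $e$ is the neutral element. The isomorphisms $u(ab)$
and $u(a)u(b)$ agree at $(e,e)$, hence near it. By Lemma \ref{lem:monodromy},
$u$ extends to a homomorphism $P\to\cE$, which is a section because it is one
near $e$.

This 2-morphism descends to $[P/N]$ if it is natural with respect to the
arrows $n\colon q(p)\to q(\partial(n)p)$. Naturality is the equality of two
isomorphisms $Fq(p)\to F'q(\partial(n)p)$ over the connected manifold
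$N\times P$. It holds at $(e,e)$ and thus everywhere. The resulting
isomorphism $F\Rightarrow F'$ is monoidal, since this can be checked after
pulling back along $q\times q$. Finally, a 2-morphism $F\Rightarrow F'$ is
determined by its pull-back to $P$. The value of this pull-back at $e$ is
prescribed by the unit constraints, so Lemma \ref{lem:rigid} i) gives
uniqueness.
\end{proof}

In particular, each \'etale Lie 2-group $\cH$ receives a morphism
$J\colon\cG(\cH_e)\to\cH$ with $J_e=\id$. We use it to describe $\cH$.

\begin{proposition}\label{prop:strict}
Let $\cH$ be a connected \'etale Lie 2-group and let $P$ and $N$ belong to
$U=\cH_e$. Then the kernel $K$ of $Jq\colon P\to\cH$ is a Lie group, $K\to P$
is a crossed module of Lie groups, and $[P/K]\to\cH$ is an equivalence.
Moreover, $J$ is induced by a homomorphism $N\to K$ that is an isomorphism on
germs.
\end{proposition}

\begin{proof}
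Let $Y_1\rightrightarrows Y_0$ be an \'etale presentation of $\cH$ and set
$F=Jq$. Near $e$ the map $F$ is represented by $\ev_1$, which is a projection
in the coordinates \eqref{eqn:splitting}. For $p\in P$ we have
$F(pa)\cong F(p)\otimes F(a)$, and multiplication with $F(p)$ is an
equivalence of the stack $\cH$. Hence $P$ is covered by open sets
$O\cong O'\times O''$, with $O''$ open in $Y_0$, on which $F$ is represented
by the projection $F_O$ to $O''$.

The part of $K$ over $O$ consists of the pairs of some $p\in O$ and an arrow
$y_0\to F_O(p)$. Since $\mathbf{s}^{-1}(y_0)$ is discrete, it is represented
by a disjoint union of copies of $O'$. These open parts glue to a manifold,
which is Hausdorff because they and $P$ are. So $K$ is a Lie group, and the
structure maps of the crossed module are smooth by the Yoneda Lemma. The map
$K\to P$ identifies $K_e$ with the kernel $\Omega U$ of $\ev_1$. The
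homomorphism from $N=\ker(q)$ to $K=\ker(Jq)$ commutes with the maps to $P$,
so it is an isomorphism on germs.

The image of $P$ in $|\cH|$ is an open subgroup, and translations are
homeomorphisms of $|\cH|$. As $|\cH|$ is connected, each point of $Y_0$ is
isomorphic to a point of some $O''$. Since arrows extend to local sections of
$\mathbf{s}$ and $F_O$ has a section, $F$ is locally essentially surjective.
The claim now follows from Remark \ref{rem:kernels}.
\end{proof}

\begin{definition}
An \'etale Lie 2-group $\cH$ is \emph{2-connected} if it is connected and if,
for $j=1,2$, each continuous map $S^j\to\cH$ extends up to isomorphism to the
disc $D^{j+1}$.
\end{definition}

\begin{theorem}\label{thm:equivalence}
Each $\cG(U)$ is 2-connected, and $J\colon\cG(\cH_e)\to\cH$ is an equivalence
if $\cH$ is 2-connected. Thus $\cH\mapsto\cH_e$ is an equivalence from the
2-category of 2-connected \'etale Lie 2-groups to the category of local Lie
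groups.
\end{theorem}

\begin{proof}
Consider an \'etale Lie 2-group of the form $[P/K]$. It is connected because
$P$ is. A continuous map $S^j\to[P/K]$ is a principal $K$-bundle together with
a section of the associated bundle with fibre $P$. By Lemma
\ref{lem:contractible}, each $K$-bundle over $S^j$ admits such a section. If
the map extends to the disc, then the bundle is trivial. The converse holds,
again because $P$ is contractible. Thus $[P/K]$ is 2-connected if and only if
all principal $K$-bundles over $S^1$ and $S^2$ are trivial, i.e., if and only
if $K$ is 1-connected.

For $K=N$ this proves the first claim. If $\cH$ is 2-connected, then the
homomorphism $N\to K$ from Proposition \ref{prop:strict} is a local
isomorphism of 1-connected Lie groups. So it is an isomorphism, and $J$ is an
equivalence. The last claim follows from Theorems \ref{thm:existence} and
\ref{thm:universal}.
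\end{proof}

\begin{remark}\label{rem:zhu}
For finite-dimensional Lie algebroids, the integration to \'etale stacky
groupoids is due to Tseng and Zhu \cite{TZ06}. Their construction from local
groupoids, their universality and the r\^ole of 2-connectedness are due to Zhu
\cite{Zhu07,Zhu09}. These results are the model for our statements. Trentinaglia and Zhu \cite{TrZ12} show that a connected
finite-dimensional \'etale Lie 2-group has a presentation that is strict and
\'etale at once. The objects of such a presentation form a Lie group with the
same germ, so none exists if the germ is not enlargeable. Proposition
\ref{prop:strict} says that strictness alone can always be achieved.
\end{remark}

\section{Locally smooth 2-groups}

The 2-groups of \cite{Woc11} are smooth only near the identity, but they obey
stricter algebraic conditions than group stacks do. In this section we check
that these conditions can be met.

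\begin{definition}\label{def:locsmooth}
(\cite[Def.~3.1, Def.~4.8, Sect.~5]{Woc11}) Let $\cC$ be a small monoidal
groupoid with strict unit $\one$, whose associator $\alpha$ is an identity if
one argument is $\one$. Let $g\mapsto\ol g$ be a functor with $\ol\one=\one$
and $g\otimes\ol g=\one=\ol g\otimes g$ on objects and morphisms, such that
$\alpha_{g,\ol g,g}$ and $\alpha_{\ol g,g,\ol g}$ are identities. Let $\cU$ be
a full subcategory with the structure of an \'etale Lie groupoid. Then
$(\cC,\cU)$ is a \emph{locally smooth \'etale 2-group} if there is an open
full subcategory $\cV=\ol\cV$ of $\cU$ that contains $\one$ and generates
$\cC$ as a monoidal category, such that $\otimes\colon\cV\times\cV\to\cU$ and
the inversion of $\cV$ are defined and smooth. We also understand $\alpha$ to
be smooth near $(\one,\one,\one)$. The objects near $\one$ then form a local
Lie group, the \emph{germ} of $\cC$, whose Lie algebra is $\cL(\cC)$.
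\end{definition}

\begin{proposition}\label{prop:locsmooth}
Each local Lie group $U$ is the germ of a locally smooth \'etale 2-group.
\end{proposition}

\begin{proof}
We use the notation from the proof of Theorem \ref{thm:existence}. For a
sufficiently small $W\se V$, the loops
$\theta(x,y)=\sigma(x)\sigma(y)\sigma(xy)^{-1}$ define a smooth map
$W\times W\to N$ with
\[
 \partial\theta(x,y)\,\sigma(xy)=\sigma(x)\sigma(y),\quad
 \theta(x,e)=\theta(e,x)=e,\quad
 \theta(x,x^{-1})=\sigma(x).\theta(x^{-1},x).
\]
Let $D$ be a connected, symmetric and open identity neighbourhood with
$DD\se W$. Let $O\supseteq W$ be the free monoid on $W\setminus\{e\}$, with
$e$ as the empty word. We extend $\sigma$ to a morphism of monoids $O\to P$,
and the inversion to an anti-automorphism $w\mapsto\ol w$ of $O$. Define
$\epsilon\colon O\to N$ by $\epsilon(x)=\theta(x,x^{-1})$ for $x\in W$ and
$\epsilon(vw)=(\sigma(v).\epsilon(w))\,\epsilon(v)$ for a concatenation $vw$.
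Then
\begin{equation}\label{eqn:zigzag}
 \partial\epsilon(w)=\sigma(w)\sigma(\ol w),\qquad
 \epsilon(w)=\sigma(w).\epsilon(\ol w).
\end{equation}
Both equations hold for letters and pass to concatenations by
\eqref{eqn:crossed}. For the second one the computation is
\[
 \sigma(vw).\epsilon(\ol w\,\ol v)
 =\sigma(v).\big((\partial\epsilon(w).\epsilon(\ol v))\,\epsilon(w)\big)
 =\sigma(v).\big(\epsilon(w)\epsilon(\ol v)\big)=\epsilon(vw).
\]
For $g,h\in O$ we define $g\otimes h\in O$ and $\Theta(g,h)\in N$ by
\[
 \big(g\otimes h,\Theta(g,h)\big)=
 \begin{cases}
 (\text{the product in }U,\ \theta(g,h))&\text{if }g,h\in D,\\
 (e,\ \epsilon(g))&\text{if }h=\ol g,\\
 (\text{the concatenation},\ e)&\text{otherwise.}
 \end{cases}
\]
The first two rules agree where both apply. In all cases we have
$\partial\Theta(g,h)\,\sigma(g\otimes h)=\sigma(g)\sigma(h)$ and
$\ol{g\otimes h}=\ol h\otimes\ol g$. Hence the smallest subset $\cC_0\se O$
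that contains $D$ and is closed under $\otimes$ is also closed under
$g\mapsto\ol g$.

Let $\cC$ have the objects $\cC_0$, and as morphisms $g\to g'$ the $n\in N$
with $\partial(n)\sigma(g)=\sigma(g')$. Then $\sigma$ is a fully faithful
functor to the strict 2-group of $N\to P$. We transport the monoidal structure
along $\sigma$ by means of the isomorphisms $\Theta$. For $n\colon g\to g'$
and $m\colon h\to h'$ this gives
\begin{align*}
 n\otimes m&=\Theta(g',h')^{-1}\,n\,(\sigma(g).m)\,\Theta(g,h),\\
 \alpha_{g,h,k}&=\Theta(g,h\otimes k)^{-1}\,(\sigma(g).\Theta(h,k))^{-1}\,
 \Theta(g,h)\,\Theta(g\otimes h,k).
\end{align*}
Since $\Theta(g,e)=\Theta(e,g)=e$, the unit $\one=e$ is strict and $\alpha$ is
an identity if one argument is $e$. By \eqref{eqn:zigzag},
$\alpha_{g,\ol g,g}$ is an identity, and so is $\alpha_{\ol g,g,\ol g}$
because $\ol{\ol g}=g$. The element
$\ol n=\sigma(g)^{-1}.\big(n^{-1}\epsilon(g')\epsilon(g)^{-1}\big)$ is the
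unique morphism $\ol g\to\ol{g'}$ with $n\otimes\ol n=\id_e$, so
$n\mapsto\ol n$ is a functor. Naturality of $\alpha$ gives
$n\otimes(\ol n\otimes n)=(n\otimes\ol n)\otimes n=n\otimes\id_e$, whence
$\ol n\otimes n=\id_e$.

Let $\cU$ and $\cV$ be the full subcategories on the subsets $DD$ and $D$ of
$W$. They are open full subgroupoids of $X$ and thus \'etale. The formulae
above show that $\otimes$, the inversion and $\alpha$ are smooth where
required, and the germ is $U$ by construction.

It remains to show that the monoidal subcategory $\cC'$ generated by $\cV$ is
$\cC$. It is a groupoid that contains all objects and all automorphisms of
$e$. The latter act transitively, via $\otimes$, on each non-empty set of
morphisms $g\to g'$ of $\cC$. So it suffices to show that objects which are
isomorphic in $\cC$ are isomorphic in $\cC'$. The isomorphism classes $[g]$ of
$\cC'$ form a group $\Lambda$. By (M), $a\mapsto[a(1)]$ extends from an
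identity neighbourhood to a homomorphism $\chi\colon P\to\Lambda$, which is
trivial on $\partial N$ since $N$ is connected. The multiplicative maps
$\chi\circ\sigma$ and $x\mapsto[x]$ agree near $e$ and hence on $D$. Both
respect $\otimes$, so they agree on $\cC_0$. If
$\partial(n)\sigma(g)=\sigma(g')$, then applying $\chi$ gives $[g]=[g']$.
\end{proof}

In \cite[Rem.~7.5]{Woc11} it is asked whether each locally smooth 2-group is
equivalent to a globally smooth one, by an equivalence that is smooth near the
identity. If the equivalence is to preserve the local multiplication, then the
answer is negative. In particular, global smoothness in Theorem
\ref{thm:existence} does not come from a general globalisation principle.

\begin{example}
Let $T=\R^2/\Z^2$, and regard $D=(-\frac18,\frac18)^2$ as a subset of $T$. Set
$f(u,v)=\det(u,v)$ for $u,v\in D$ and $f(u,v)=0$ otherwise. Let $\cC=\cU$ be
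the action groupoid of the discrete group $\R^\delta$, translating the first
factor of $\R\times T$. We set
\[
 (a,u)\otimes(b,v)=(a+b+f(u,v),u+v),\qquad\ol{(a,u)}=(-a,-u).
\]
There is at most one arrow between two objects. Thus the remaining structure
is determined and all coherence conditions hold. Taking for $\cV$ the full
subcategory on $\R\times D$, we get a locally smooth \'etale 2-group. Its germ
is that of the Heisenberg group and its group of isomorphism classes is $T$.

Suppose that $\cH$ is an \'etale Lie 2-group with the same germ, and that
$|\cH|\cong T$ as abstract groups in such a way that $(a,u)$ has the class $u$
near $0$. Conjugation with an object of $\cH(*)$ is an automorphism of $\cH$,
whose germ depends only on the class of the object. This gives a homomorphism
$\Ad\colon T\to\Aut(\cL(\cH))$. Near $(e,e)$ there is a pointed isomorphism
$x\otimes y\otimes x^{-1}\to xyx^{-1}$, and by Lemma \ref{lem:rigid} i) it is
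pointed in $y$ for each fixed $x$ near $e$. Hence
$\Ad(u+\Z^2)=\id+\ad(0,u)$ for $u$ near $0$. Both sides are homomorphisms on
$\R^2$, so they agree everywhere. This is absurd, since the right hand side is
injective in $u$.
\end{example}

\section{Lie's Third Theorem}

We now translate the previous results into statements on Lie algebras.

\begin{theorem}\label{thm:lie3}
For a locally convex Lie algebra $\fg$ the following are equivalent.
\begin{enumerate}
\item $\fg$ is integrable.
\item $\fg\cong\cL(\cC)$ for a locally smooth \'etale 2-group $\cC$.
\item $\fg\cong\cL(\cH)$ for an \'etale Lie 2-group $\cH$.
\item $\fg\cong\cL(\cH)$ for a 2-connected \'etale Lie 2-group $\cH$ that is
the quotient stack of a crossed module of Lie groups.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\fg=L(U)$, then ii) follows from Proposition \ref{prop:locsmooth}, and iv)
from Theorems \ref{thm:existence} and \ref{thm:equivalence}. Clearly iv)
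implies iii). Each of ii) and iii) implies i), since the Lie algebra of the
2-group is that of its germ.
\end{proof}

Condition i) is not automatic, as Lempert's work on complexified vector fields
shows (see \cite{Lem97} and \cite[Rem.~7.3]{Woc11}).

Call a local Lie group \emph{locally exponential} if it has a chart, with
values in its Lie algebra, in which the lines $t\mapsto tx$ are local
one-parameter groups for $x$ near $0$ and $|t|\leq1$. The locally exponential
Lie algebras are by definition the Lie algebras of such local groups. For them
we obtain the full Lie correspondence, by means of the following well-known
lemma (cf.\ \cite[Sect.~IV]{Nee06}). Here $\kappa$ and $\kappa'$ are the left
Maurer--Cartan forms.

\begin{lemma}\label{lem:exp}
Let $U$ be locally exponential, represented in such a chart. Let $U'$ be a
local Lie group and $\exp\colon L(U')\to U'$ a pointed smooth germ such that
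$t\mapsto\exp(tx)$, $t\in I$, has the constant logarithmic derivative $x$ for
$x$ near $0$. If $\lambda\colon L(U)\to L(U')$ is a continuous homomorphism,
then $\psi=\exp\circ\lambda$ is the unique morphism $U\to U'$ with
$L(\psi)=\lambda$.
\end{lemma}

\begin{proof}
Let $x$ be near $0$ and $y\in L(U)$. Pulling back the Maurer--Cartan equation
along $(t,r)\mapsto t(x+ry)$ shows that $b(t)=\kappa_{tx}(ty)$ satisfies
$\dot b=y-[x,b]$ and $b(0)=0$. In the same way,
$c(t)=(\psi^*\kappa')_{tx}(ty)$ satisfies $\dot c=\lambda y-[\lambda x,c]$ and
$c(0)=0$. Hence $\Ad(\psi(tx))(c(t)-\lambda b(t))$ has derivative zero, so
$c=\lambda b$. At $t=1$ this gives $\psi^*\kappa'=\lambda\circ\kappa$. A map
on a connected domain is determined by its logarithmic derivative and one
value. Applied to $y\mapsto\psi(xy)$ and $y\mapsto\psi(x)\psi(y)$, this shows
that $\psi$ is a morphism. It also gives uniqueness, since each morphism with
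derivative $\lambda$ pulls $\kappa'$ back to $\lambda\circ\kappa$.
\end{proof}

\begin{corollary}
The functor $\cL$ is an equivalence from the 2-category of 2-connected \'etale
Lie 2-groups with locally exponential germ to the category of all locally
exponential Lie algebras and continuous homomorphisms. It restricts to an
equivalence between 2-connected \'etale Lie 2-groups modelled on Banach spaces
and Banach--Lie algebras.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:exp}, $L$ is fully faithful on locally exponential local Lie
groups, so Theorem \ref{thm:equivalence} applies. Banach--Lie algebras and
local Banach--Lie groups are locally exponential \cite[Sect.~IV]{Nee06}.
\end{proof}

A locally exponential Lie algebra with trivial centre belongs to a locally
exponential Lie group \cite[Thm.~IV.3.8]{Nee06}. This is the reason why
central extensions suffice in \cite{Woc11} and \cite{WZ16}. Integrable Lie
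algebras behave differently, as the following variation on \cite{DL66} shows.

\begin{example}\label{ex:centreless}
Let $H=\ell^2(\N,\mathbb{C})$ and let $\fu$ be the Lie algebra of the unitary
group $\mathrm{U}(H)$. We identify $\fu/i\R$ with a closed complement of $i\R$
in $\fu$. Let $\fq=c_0(\N,\fu/i\R)$. It is the Lie algebra of the Banach--Lie
group $Q$ of sequences in $\mathrm{PU}(H)$ that converge to $e$. We have
$c_0(\N,\fu)=c_0(\N,\R)\oplus_\omega\fq$ for a continuous cocycle $\omega$.
Enlarging the centre gives $\fh=\R^\N\oplus_\omega\fq$, which acts faithfully
on $H^\N$ by $(t,x).v=((it_n+x_n)v_n)_n$. With the product topologies on
$\R^\N$ and $H^\N$,
\[
 \fg=H^\N\rtimes\fh
\]
is a Fr\'echet--Lie algebra. Its centre is trivial, because the action is
faithful and annihilates no non-zero vector.

The Baker--Campbell--Hausdorff product of $c_0(\N,\fu)$ has the form
$(r,x)(t,y)=(r+t+f(x,y),x*y)$. The same formula defines a local Lie group with
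Lie algebra $\fh$, which acts smoothly on $H^\N$ through the operators
$\mathrm{e}^{it_n}\mathrm{e}^{x_n}$. So $\fg$ is integrable, and Theorem
\ref{thm:lie3} applies to it.

Suppose that $\fg$ is the Lie algebra of a Lie group $G$ with a smooth
exponential function. We may assume that $G$ is 1-connected. As Banach--Lie
groups are regular, $\fg\to\fq$ integrates to a homomorphism
$\pi\colon G\to Q$ \cite[Thm.~III.1.5]{Nee06}. The $\R^\N$-component $\zeta$
of the Maurer--Cartan form of $G$ satisfies $d\zeta=-\pi^*\omega^l$, where
$\omega^l$ is the closed left invariant 2-form on $Q$ given by $\omega$. Near
$e$ we may write $\omega^l=d\beta$. Then $\zeta+\pi^*\beta$ is closed, hence
exact, on an identity neighbourhood $B\se G$ that is convex in some chart.

Let $e_n\in\R^\N$ be the $n$-th unit vector. The group $\mathrm{U}(H)$ is
1-connected \cite{Kui65}. By Lemma \ref{lem:exp} and (M), the inclusion of the
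$n$-th copy of $\fu$ into $\fg$ integrates to a homomorphism
$\mathrm{U}(H)\to G$. Therefore $\gamma_n(t)=\exp_G(te_n)$,
$0\leq t\leq2\pi$, is a loop. For large $n$ the whole line $\R e_n$ lies in
$\exp_G^{-1}(B)$, so $\gamma_n$ lies in $B$. Since $\pi\circ\gamma_n$ is
constant, we arrive at the contradiction
\[
 0=\int_{\gamma_n}(\zeta+\pi^*\beta)=2\pi e_n.
\]
Thus no such $G$ exists. In particular, $\fg$ is not locally exponential.
\end{example}

\section{Prospects}

We mention two questions that are not treated here.

\begin{remark}[Lie algebroids]
Shaltut \cite{Sha26} integrates first-order Banach--Lie algebroids over
paracompact bases to local Banach--Lie groupoids. It is natural to ask whether
each such local groupoid is the germ of an \'etale stacky groupoid, as it is
in finite dimensions. Our argument does not apply as it stands, since paths in
the source fibres of a groupoid cannot be multiplied pointwise.
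\end{remark}

\begin{remark}[Diffeological groups]
The quotient $P/\partial N$ is a diffeological group that depends functorially
on $U$. It would be interesting to know for which $U$ the Lie functor of
\cite{Miy25} is defined on it and returns $L(U)$.
\end{remark}

\appendix
\section{Appendix: Group stacks}

For reference we state the general facts on stacks that were used above. All
stacks are taken with respect to open covers.

\begin{remark}
(cf.\ \cite{Blo08} and \cite[App.~B]{WZ16}) Morphisms between the stacks of
principal bundles of Lie groupoids correspond to principal bibundles, and
2-morphisms to their isomorphisms. A smooth functor induces an equivalence of
stacks if it is fully faithful and locally essentially surjective on smooth
families of objects. A smooth bibundle is in particular a topological one.
Thus morphisms and 2-morphisms also act on continuous maps into these stacks,
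compatibly with products. In particular, the continuous maps from a space $M$
to an \'etale Lie 2-group form a 2-group, naturally in $M$, and they satisfy
descent.
\end{remark}

\begin{remark}\label{rem:kernels}
(cf.\ \cite{AN09}) A \emph{group stack} is a stack of monoidal groupoids in
which all objects are invertible. Morphisms are monoidal functors and
2-morphisms are monoidal isomorphisms. Group stacks are closed under 2-fibre
products.

A crossed module $\partial\colon K\to R$ of sheaves of groups defines a strict
2-group with objects $r\in R$ and arrows $k\colon r\to\partial(k)r$. The
product of such an arrow with an arrow $k'$ is $k\,(r.k')$. The associated
stack $[R/K]$ is a group stack, functorially in the crossed module. For Lie
groups it is the stack of the action groupoid.

Conversely, let $F\colon R\to\cH$ be a morphism from a sheaf of groups to a
group stack. Its \emph{kernel} $K$ is the sheaf of pairs of a section $r$ and
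an isomorphism $\one\to F(r)$. The groupoid $R\times_\cH R\rightrightarrows R$
is a groupoid in sheaves of groups, and so corresponds to a crossed module
$K\to R$. The morphism $F$ factors through a fully faithful morphism
$[R/K]\to\cH$, which is an equivalence if $F$ is locally essentially
surjective.
\end{remark}

\end{document}
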